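\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bbF}{\mathbb F}
\newcommand{\z}{\zeta}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\Lz}{L_{\zeta}}
\newcommand{\ot}{\otimes}
\newcommand{\bd}{\partial}
\newcommand{\Sig}{\Sigma}
\newcommand{\Sqt}{\widetilde{Sq}{}^{\,n-1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\bHom}{\mathbf{Hom}}

\begin{document}

\title{A short proof of the criteria for productive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

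\keywords{Group cohomology, Carlson module, Steenrod square}

\begin{abstract}
A class $\z\in H^n(G,k)$ in the cohomology of a finite group is productive
when it acts as zero on $\Ext^*_{kG}(\Lz,\Lz)$. We give a short proof of
Yal\c c\i n's characterizations of such classes by diagonal maps, and of the
criteria of Carlson and Langer. The proof uses the kernel of a cocycle for
$\z$, viewed as a subcomplex of a projective resolution. The action of $\z$
on this subcomplex is computed by a single connecting homomorphism, which
gives necessity and sufficiency together, at every prime.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Fix a finite group $G$, a field $k$ of characteristic $p>0$, and a nonzero
class $\z\in H^n(G,k)$ with $n\geq 1$. The Carlson module $\Lz$ is the kernel
of the map $\Omega^nk\to k$ that represents $\z$, and $\z$ is said to be
\emph{productive} when $\z\cdot\Ext^*_{kG}(\Lz,\Lz)=0$. The productive classes
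were determined by Carlson \cite{Carlson} for odd $p$, and by Langer
\cite{Langer} and Yal\c c\i n \cite{Yalcin} for $p=2$. The three theorems
below are due to these authors. Our purpose is to prove them more simply.

Take a projective resolution $\e:\bP\to k$, put $\bQ=\Sig^{n-1}\bP$, and
represent $\z$ by a chain map $\al:\bP\to\Sig\bQ$. The graded module
$\bQ\oplus\bP$ with differential
$\left[\begin{smallmatrix}\bd&\al\\0&\bd\end{smallmatrix}\right]$ is a complex
$\bP(\z)$, and we have an exact sequence
\begin{equation}\label{eqn:Pz}
0\longrightarrow\bQ\longrightarrow\bP(\z)\xrightarrow{\ r\ }\bP
\longrightarrow 0.
\end{equation}
The augmentation $\e r$ of $\bP(\z)$ is again written $\e$, and identity maps
are written $1$.

\begin{thm}[{Yal\c c\i n \cite[Theorem 1.2]{Yalcin}}]\label{thm:main1}
The class $\z$ is productive exactly when some chain map
$\Delta:\bP(\z)\to\bP(\z)\ot\bP(\z)$ has both $(1\ot\e)\Delta$ and
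$(\e\ot1)\Delta$ homotopic to the identity.
\end{thm}

Write $\bP(\z\oplus\z)$ for the quotient of $\bP(\z)\ot\bP(\z)$ by
$\bQ\ot\bQ$, and $\pi$ for the quotient map. By a \emph{partial diagonal} we
mean a chain map $\psi$ in a commutative diagram
\begin{equation}\label{eqn:psi}
\begin{CD}
\bQ @>>> \bP(\z) @>{r}>> \bP\\
@VV{(D_1,D_2)}V @VV{\psi}V @VV{D_0}V\\
(\bQ\ot\bP)\oplus(\bP\ot\bQ) @>>> \bP(\z\oplus\z) @>>> \bP\ot\bP
\end{CD}
\end{equation}
where each $D_i$ is a chain map inducing the canonical isomorphism
$k\to k\ot k$ on homology. Partial diagonals always exist (see Section
\ref{sect:main2}). When $p=2$, write $\z=\sum\lambda_i\z_i$ with
$\lambda_i\in k$ and $\z_i\in H^n(G,\bbF_2)$, and set
$\Sqt\z=\sum\lambda_i^2\,Sq^{n-1}\z_i$. The ideal of $H^*(G,k)$ generated by
$\z$ is denoted by $(\z)$.

\begin{thm}[Carlson, Langer, Yal\c c\i n]\label{thm:main2}
For any partial diagonal $\psi$, these conditions are equivalent:
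\begin{enumerate}
\item[(i)] $\z$ is productive.
\item[(ii)] $\psi=\pi\tilde\psi$ for some chain map
$\tilde\psi:\bP(\z)\to\bP(\z)\ot\bP(\z)$.
\item[(iii)] Either $p$ is odd and $n$ is even, or $p=2$ and $\Sqt\z\in(\z)$.
\end{enumerate}
\end{thm}

This statement contains Theorem 1.3 and Corollary 1.4 of \cite{Yalcin}. For
the equivalence of (i) and (iii), see also \cite[Theorem 4.1]{Carlson} and
\cite[Theorem 6.2]{Langer}.

Yal\c c\i n derives Theorem \ref{thm:main1} from a coproduct constructed in
\cite{Carlson} and a duality result from \cite{BC}. He then finds the
obstruction to (ii) in the Postnikov tower of $\bP(\z)\ot\bP(\z)$, by a matrix
calculation with four related homotopies. Langer works in the stable module
category. He uses power operations on Tate cohomology, which he builds from an
operad and compares with the Steenrod squares. His theorem also covers Tate
classes of nonpositive degree, which are not considered in \cite{Yalcin} or
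here.

None of these tools is needed below. We regard a cocycle for $\z$ as a
surjective chain map $z:\bP\to\Sig^nk$ and work with its kernel $\bK$. Let $T$
exchange the factors of $\bP\ot\bP$, and let $\theta$ be a homotopy between
$1$ and $T$. The map $(z\ot1)T$ is identically zero on $\bP\ot\bK$. So on this
subcomplex $(z\ot1)\theta$ is a null-homotopy for $z\ot1$, the map representing
the action of $\z$ on $\bK$, except that it takes values in $\bP$ rather than
in $\bK$. The defect is the cochain $z(z\ot1)\theta$, and for $p=2$ this is the
cochain that defines $Sq^{n-1}$. The equivalence of (i) and (iii) follows
directly. The statements about $\Delta$ and $\psi$ are then formal, and no
obstruction has to be computed for them.

Several ideas are borrowed. Exchanging tensor factors is the basis of the
classical argument for odd $p$ (see \cite{Carlson} and
\cite[Section 5.9]{Benson}). The closest earlier result is Langer's stable
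factorization of $\z\ot1_{\Lz}$ through his operation $\mathrm P_1(\z)$
\cite[Proposition 6.4]{Langer}. Our formula (\ref{eqn:key}) is its counterpart
for $\bK$, where it reduces to the definition of a connecting homomorphism.
The cochain $z(z\ot1)\theta$ and its semilinear dependence on $z$ appear at the
end of the calculation in \cite[Section 5]{Yalcin}. Finally, in stable homotopy
theory it is well known that unital products on the cone of a map are related
to the action of the map on its cone and to a power operation; see
\cite[Section 3]{Strickland}, and \cite[Theorem 1.4 and Lemma 2.2]{Burklund}
with the references there to Toda, Gray and Oka.

Yal\c c\i n calls $\z$ \emph{semi-productive} when
$\z\cdot\Ext^*_{kG}(\Lz,k)=0$. Formula (\ref{eqn:key}) also gives his criterion
for this property, without an appeal to Hirsch's theorem \cite{Hirsch} on
Massey products.

\begin{thm}[{Yal\c c\i n \cite[Theorem 1.5]{Yalcin}}]\label{thm:main3}
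Suppose that $p=2$, and let $v$ range over the homogeneous classes in
$H^*(G,k)$ with $v\z=0$. These conditions are equivalent:
\begin{enumerate}
\item[(i)] $\z$ is semi-productive.
\item[(ii)] $\langle\z,v,\z\rangle\equiv0\bmod(\z)$ for all $v$.
\item[(iii)] $v\,\Sqt\z\equiv0\bmod(\z)$ for all $v$.
\end{enumerate}
\end{thm}

\section{Preliminaries on chain complexes}\label{sect:prelim}

We collect the textbook facts that we use; see \cite[Chapter 10]{Weibel} and
\cite{Benson}. Complexes are bounded below chain complexes of $kG$-modules,
tensor products are over $k$, and $(\Sig^j\bA)_i=\bA_{i-j}$. A complex is
\emph{projective} if all its terms are. Recall that projective $kG$-modules are
injective, and that they remain projective after tensoring with any module.
A map $f$ that raises degrees by $|f|$ has differential
$df=\bd f-(-1)^{|f|}f\bd$ in the complex $\bHom(\bA,\bB)$ of $kG$-linear maps,
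so that $d(fg)=(df)g+(-1)^{|f|}f(dg)$.

\subsection{Hypercohomology}
Let $\Ext^j(\bA,\bB)$ be the group of morphisms $\bA\to\Sig^j\bB$ in the
derived category, and put $H^j(\bA)=\Ext^j(\bA,k)$. If $\bA$ is projective, or
if $\bB$ is a bounded complex of injectives, then $\Ext^j(\bA,\bB)$ is the
group $[\bA,\Sig^j\bB]$ of homotopy classes of chain maps. In general it is the
cohomology of $\bHom(\bP\ot\bA,\bB)$.

A short exact sequence of complexes gives an exact triangle, and tensoring with
a complex preserves exact triangles. In an exact triangle
$\bA\xrightarrow{a}\bB\xrightarrow{c}\bC\to\Sig\bA$, the morphism $c$
determines the triangle up to isomorphism, and $c=0$ if and only if $a$ has a
right inverse.

\subsection{Products and squares}
Put $\z_{\bA}=\z\ot1\in\Ext^n(\bA,\bA)$. If $z:\bP_n\to k$ is a cocycle for
$\z$, extended by zero to the other degrees, then $\z_{\bA}$ is represented by
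\[
z\ot1:\bP\ot\bA\to\bA,\qquad x\ot a\mapsto z(x)a.
\]
The class $\z$ acts on $\Ext^*(\bA,\bB)$ by
$\z\cdot f=\z_{\bB}f=\pm f\z_{\bA}$. In particular, $\z$ is productive if and
only if $\z_{\Lz}=0$.

Let $T(x\ot y)=(-1)^{|x||y|}y\ot x$. As $\bP\ot\bP$ is a projective resolution
of $k$, it has an endomorphism $\theta$ of degree one with
\[
d\theta=1-T.
\]
For $k=\bbF_2$ and a diagonal approximation $D_0:\bP\to\bP\ot\bP$, the homotopy
$\theta D_0$ between $D_0$ and $TD_0$ defines a cup-one product. Steenrod's
definition $Sq^{n-1}[z]=[z\cup_1z]$ (see \cite[Section 5.9]{Spanier} and
\cite[Chapter 4]{Benson}) therefore reads
\begin{equation}\label{eqn:Sq}
Sq^{n-1}[z]=[(z\ot z)\theta]\in H^{2n-1}(\bP\ot\bP)=H^{2n-1}(G,\bbF_2).
\end{equation}

\section{The kernel of a cocycle}\label{sect:kernel}

Whenever we work with the complex $\bK$ defined below, $\bP$ is the minimal
resolution. It is obtained from the minimal resolution over $\bbF_p$ by
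extension of scalars, and we choose $\theta$ over $\bbF_p$ as well. The
resolution used to build $\bP(\z)$ remains arbitrary.

Since $\z\neq0$, the cocycle $z$ is onto. Define $\bK$ by the exact sequence of
complexes
\begin{equation}\label{eqn:K}
0\longrightarrow\bK\longrightarrow\bP\xrightarrow{\ z\ }\Sig^nk
\longrightarrow0.
\end{equation}
Let $\bF=(\bP_{n-1}\to\dots\to\bP_0)$ be the part of $\bK$ in degrees below
$n$, and let $q:\bK\to\bM=\bK/\bF$ be the quotient map. The only homology of
$\bM$ is $\bK_n/\bd\bP_{n+1}=\Lz$, in degree $n$. Thus $\bM\cong\Sig^n\Lz$ in
the derived category.

\begin{lem}\label{lem:K}
The class $\z$ is productive if and only if $\z_{\bK}=0$.
\end{lem}

\begin{proof}
Productivity means that $\z_{\bM}=0$, and we have $q\z_{\bK}=\z_{\bM}q$. So it
suffices to show that $q_*$ and $q^*$ are injective in the exact sequences
\begin{gather*}
\Ext^n(\bK,\bF)\longrightarrow\Ext^n(\bK,\bK)\xrightarrow{\ q_*\ }
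\Ext^n(\bK,\bM),\\
\Ext^{n-1}(\bF,\bM)\longrightarrow\Ext^n(\bM,\bM)\xrightarrow{\ q^*\ }
\Ext^n(\bK,\bM).
\end{gather*}
By (\ref{eqn:K}), $\bK$ has no homology in degrees $\geq n$, so it is
quasi-isomorphic to a complex lying in degrees $<n$. Since $\Sig^n\bF$ is a
bounded complex of injectives lying in degrees $\geq n$, we get
$\Ext^n(\bK,\bF)=0$. Likewise $\bF$ is projective and lies in degrees $<n$,
while $\Sig^{n-1}\bM$ lies in degrees $\geq n$. Hence
$\Ext^{n-1}(\bF,\bM)=0$.
\end{proof}

Applying $\bHom(\bP\ot-,k)$ to (\ref{eqn:K}) gives, up to signs, the Gysin
sequence
\[
H^{j-n}(G,k)\xrightarrow{\z}H^j(G,k)\xrightarrow{\rho}H^j(\bK)
\xrightarrow{\delta}H^{j-n+1}(G,k)\xrightarrow{\z}H^{j+1}(G,k).
\]
Here $\rho$ is restriction from $\bP\ot\bP$ to $\bP\ot\bK$. It is
$H^*(G,k)$-linear with kernel $(\z)$, so $\z$ annihilates its image. For
$j=n-1$ the last map is injective because $\z\ne0$. Hence $\rho$ is onto in
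that degree, and
\begin{equation}\label{eqn:noindet}
\z\cdot H^{n-1}(\bK)=0.
\end{equation}

Let $b$ be the $2n$-cocycle on $\bP\ot\bP$ given by $b(x\ot y)=z(x)z(y)$. The
next proposition is the main step.

\begin{prop}\label{prop:key}
The cochain $b\theta$ restricts to a cocycle on $\bP\ot\bK$. Its class
$\omega\in H^{2n-1}(\bK)$ is zero if and only if $\z$ is productive.
\end{prop}

\begin{proof}
Applying the exact functor $\bHom(\bP\ot\bK,-)$ to (\ref{eqn:K}) gives an exact
sequence
\[
H^{n-1}(\bK)\xrightarrow{\ \z\ }H^{2n-1}(\bK)\xrightarrow{\ \beta\ }
\Ext^n(\bK,\bK),
\]
and the connecting homomorphism $\beta$ is injective by (\ref{eqn:noindet}).
Let $h:\bP\ot\bK\to\bP$ be the restriction of $(z\ot1)\theta$. For $y\in\bK$ we
have $(z\ot1)T(x\ot y)=\pm z(y)x=0$. Therefore, on $\bP\ot\bK$,
\[
zh=b\theta\qquad\text{and}\qquad dh=(-1)^n(z\ot1)(1-T)=(-1)^n\,z\ot1.
\]
Thus $h$ lifts $b\theta$ through $z$, and $dh$ takes values in $\bK$ and
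represents $\pm\z_{\bK}$. This says that $b\theta$ is a cocycle on $\bP\ot\bK$
and that
\begin{equation}\label{eqn:key}
\z_{\bK}=\pm\beta(\omega).
\end{equation}
Since $\beta$ is injective, Lemma \ref{lem:K} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sect:main1}

From now on we abbreviate $\bP(\z)$ to $\bX$.

\begin{lem}\label{lem:split}
The class $\z$ is productive if and only if there is a chain map
$\sigma:\bX\to\bX\ot\bX$ with $(\e\ot1)\sigma\simeq1$.
\end{lem}

\begin{proof}
By (\ref{eqn:Pz}) and (\ref{eqn:K}), each of $\bX$ and $\bK$ is the first term
of an exact triangle whose second morphism is $\pm\z:k\to\Sig^nk$. So
$\bX\cong\bK$ in the derived category, and by Lemma \ref{lem:K} productivity
means that $\z_{\bX}=0$. Tensoring the triangle for $\bX$ with $\bX$ gives an
exact triangle
\[
\bX\ot\bX\xrightarrow{\ \e\ot1\ }\bX\xrightarrow{\ \pm\z_{\bX}\ }\Sig^n\bX
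\longrightarrow\Sig(\bX\ot\bX).
\]
Hence $\z_{\bX}=0$ if and only if $\e\ot1$ has a right inverse in the derived
category. As $\bX$ is projective, this is the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
If $\Delta$ exists, then $\z$ is productive by Lemma \ref{lem:split}.
Conversely, let $\sigma$ be as in the lemma, and define
\[
t=(1\ot\e)\sigma,\qquad \Delta=\sigma+\bigl((1-t)\ot1\bigr)T\sigma.
\]
We have $\e t=(\e\ot\e)\sigma\simeq\e$. Thus $\e(1-t)\simeq0$, and so
$(\e\ot1)\Delta\simeq(\e\ot1)\sigma\simeq1$. Since $(1\ot\e)T=\e\ot1$, we also
have
\[
(1\ot\e)\Delta=t+(1-t)(\e\ot1)\sigma\simeq t+(1-t)=1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sect:main2}

In view of Proposition \ref{prop:key}, the equivalence of (i) and (iii) amounts
to the following evaluation of $\omega$. It does not depend on Section
\ref{sect:main1}.

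\begin{prop}\label{prop:omega}
If $p$ is odd, then $\omega=0$ if and only if $n$ is even. If $p=2$, then
$\omega=\rho(\Sqt\z)$, so that $\omega=0$ if and only if $\Sqt\z\in(\z)$.
\end{prop}

\begin{proof}
The map $(1+T)\theta$ has differential $(1+T)(1-T)=0$. Its class lies in
$\Ext^{-1}(k,k)=0$, so it is a boundary. Consequently
\begin{equation}\label{eqn:sym}
(c+cT)\theta\ \text{ is a coboundary for every cocycle $c$ on $\bP\ot\bP$.}
\end{equation}
Note also that $bT=(-1)^nb$.

Let $p$ be odd and $n$ even. Taking $c=b/2$ in (\ref{eqn:sym}) shows that
$b\theta$ is a coboundary, so $\omega=0$.

Let $p$ and $n$ be odd. On $\bP\ot\bP$ we have $d(b\theta)=b(1-T)=2b$, and $b$
is the pullback of the cocycle $x\ot1\mapsto z(x)$ on $\bP\ot\Sig^nk$. Hence
$\delta(\omega)=\pm2\z\neq0$ in the Gysin sequence.

Let $p=2$. Then $d(b\theta)=0$ on $\bP\ot\bP$, so $\omega=\rho[b\theta]$. Write
$z=\sum\lambda_iz_i$ with cocycles $z_i$ defined over $\bbF_2$. Then
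\[
b=\sum_i\lambda_i^2\,z_i\ot z_i+(c+cT),\qquad\text{where}\quad
c=\sum_{i<j}\lambda_i\lambda_j\,z_i\ot z_j.
\]
Now (\ref{eqn:Sq}) and (\ref{eqn:sym}) give $[b\theta]=\Sqt\z$.
\end{proof}

We turn to condition (ii), and write $\bY=\bP(\z\oplus\z)$. For completeness we
first recall from \cite[Section 5]{Yalcin} why partial diagonals exist. Given
$D_0,D_1,D_2$, a chain map $\psi$ in (\ref{eqn:psi}) is specified by its two
remaining components $E_1:\bP\to\bQ\ot\bP$ and $E_2:\bP\to\bP\ot\bQ$, subject
to
\[
dE_1=D_1\al-(\al\ot1)D_0,\qquad dE_2=D_2\al-(1\ot\al)D_0.
\]
Here $(1\ot\al)(x\ot y)=(-1)^{|x|}x\ot\al y$. These equations can be solved,
because each of the four terms on the right becomes homotopic to $\al$ after
composition with the homotopy equivalence $1\ot\e:\bQ\ot\bP\to\bQ$ or
$\e\ot1:\bP\ot\bQ\to\bQ$.

\begin{prop}\label{prop:lift}
A partial diagonal $\psi$ lifts through $\pi$ if and only if $\z$ is
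productive.
\end{prop}

\begin{proof}
The maps $1\ot\e$ and $\e\ot1$ from $\bX\ot\bX$ to $\bX$ vanish on $\bQ\ot\bQ$,
so they induce maps $e_1,e_2:\bY\to\bX$. Put $f=e_1\psi$ and $g=e_2\psi$. By
(\ref{eqn:psi}), $f$ and $g$ preserve $\bQ$ and induce the identity on the
homology of $\bQ$ and of $\bP$. Hence $\e f=\e g=\e$. By the five lemma $f$ and
$g$ are quasi-isomorphisms, and so homotopy equivalences.

If $\psi=\pi\tilde\psi$, then $(\e\ot1)\tilde\psi=g$ is a homotopy equivalence,
and $\z$ is productive by Lemma \ref{lem:split}.

Conversely, suppose that $\z$ is productive. Take $\Delta$ from Theorem
\ref{thm:main1} and put $\varphi=(f\ot g)\Delta$. Then
\[
e_1\pi\varphi=f(1\ot\e)\Delta\simeq e_1\psi,\qquad
e_2\pi\varphi=g(\e\ot1)\Delta\simeq e_2\psi.
\]
The decomposition $\bX=\bQ\oplus\bP$ of graded modules shows that
\[
0\to\bY\xrightarrow{(1\ot r,\ r\ot1)}(\bX\ot\bP)\oplus(\bP\ot\bX)
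\xrightarrow{r\ot1-1\ot r}\bP\ot\bP\to0
\]
is exact. Since $\Ext^{-1}(\bX,\bP\ot\bP)=H^{-1}(\bX)=0$, it follows that
$(e_1,e_2)$ embeds $[\bX,\bY]$ in $[\bX,\bX]\oplus[\bX,\bX]$. Therefore
$\psi=\pi\varphi+dw$ for some map $w$ of degree one. As $\bX$ is projective and
$\pi$ is onto, $w=\pi\tilde w$ for a map $\tilde w$ of graded modules. Then
$\tilde\psi=\varphi+d\tilde w$ is a chain map with $\pi\tilde\psi=\psi$.
\end{proof}

Propositions \ref{prop:key}, \ref{prop:omega} and \ref{prop:lift} together
prove Theorem \ref{thm:main2}.

\section{Semi-productive elements}\label{sect:semi}

Assume that $p=2$, so that signs can be ignored. Let $v$ be a homogeneous class
with $v\z=0$, represented by a cycle $\hat v\in\bHom(\bP,\bP)$. Choose $A$ and
$B$ with $dA=\hat v\al$ and $dB=\al\hat v$. The Massey product
$\langle\z,v,\z\rangle$ is the class of $\al A+B\al$, which is well defined
modulo $(\z)$.

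\begin{proof}[Proof of Theorem \ref{thm:main3}]
For the minimal resolution, $\bHom(\bP,k)$ has zero differential, so the
composite $H^*(G,k)\xrightarrow{\rho}H^*(\bK)\to H^*(\bF)$ is onto. Hence $q^*$
embeds $H^*(\bM)=\Ext^{*-n}_{kG}(\Lz,k)$ in $H^*(\bK)$, and $H^*(\bK)$ is the
sum of the images of $q^*$ and $\rho$. As $\z$ annihilates the image of $\rho$,
condition (i) is equivalent to $\z\cdot H^*(\bK)=0$.

Both $\beta$ and $\delta$ are given by composition with the connecting morphism
$\iota:\Sig^{n-1}k\to\bK$ of (\ref{eqn:K}). For $u\in H^*(\bK)$, formula
(\ref{eqn:key}) and Proposition \ref{prop:omega} therefore give
\begin{equation}\label{eqn:action}
\z\cdot u=u\,\z_{\bK}=u\,\iota\,\omega=\rho\bigl(\delta(u)\,\Sqt\z\bigr).
\end{equation}
The image of $\delta$ is the annihilator of $\z$, and the kernel of $\rho$ is
$(\z)$. So (i) and (iii) are equivalent.

For (ii) we use the standard description of a triple product on a mapping cone,
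as in \cite[Section 6]{Yalcin}. Identify the triangles for $\bK$ and $\bX$.
Given $v$, $A$ and $B$ as above, the row $[\,\hat v\ \ A\,]$ is a cycle in
$\bHom(\bX,\bP)$, and its class $u$ has $\delta(u)=v$. The identity
\[
\al\,[\,\hat v\ \ A\,]+d\,[\,B\ \ 0\,]=[\,0\ \ \ \al A+B\al\,]
\]
shows that $\z\cdot u=\rho\langle\z,v,\z\rangle$. Comparing with
(\ref{eqn:action}), we obtain Hirsch's congruence
$\langle\z,v,\z\rangle\equiv v\,\Sqt\z\bmod(\z)$. Thus (ii) and (iii) are
equivalent.
\end{proof}

\end{document}
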